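\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Ntot}{N_{\mathrm{tot}}}
\newcommand{\Nloc}{N_{\mathrm{loc}}}
\newcommand{\cf}{c_{\mathrm{fin}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\renewcommand{\theenumi}{\roman{enumi}}

\title[A sharp count of locally soluble hypersurfaces]{A sharp count of everywhere locally soluble hypersurfaces in products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

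\begin{abstract}
Fisher, Ho and Park showed that the proportion of everywhere locally soluble hypersurfaces of given multidegree and height at most $H$ tends to a product $c$ of local densities. We prove that this proportion is $c+O(1/H)$ in every case of their theorem, and that in general this rate is best possible. For every family except that of $(2,2)$-curves in $\PP^1\times\PP^1$, we also find the term of order $1/H$, with a power-saving remainder. Its coefficient is an explicit almost periodic function of $H$.
\end{abstract}
\maketitle

\section{Introduction}

A variety over $\Q$ is \emph{everywhere locally soluble} if it has a point over $\R$ and over each $\Q_p$. This is the first test for the existence of a rational point, and one would like to know how many members of a given family pass it.

Poonen and Voloch \cite{PV} proved that for hypersurfaces of degree $d$ in $\PP^n$, with $n,d\ge2$ and $(n,d)\ne(2,2)$, the limiting proportion is a positive product of local densities. Bright, Browning and Loughran \cite{BBL} treated much more general families. Fisher, Ho and Park \cite{FHP} considered forms of multidegree $(d_1,\dots,d_k)$ on $\PP^{n_1}\times\dots\times\PP^{n_k}$, where the $n_i$ and $d_i$ are positive integers and
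\begin{equation}\label{eq:range}
k\ge2,\qquad\text{or}\qquad k=1,\quad n_1\ge2,\quad (n_1,d_1)\ne(2,2).
\end{equation}
Write $\Ntot(H)$ for the number of such forms with integer coefficients in $[-H,H]$, and $\Nloc(H)$ for the number of these that are everywhere locally soluble. Their Theorem~1.1 says that $\Nloc(H)/\Ntot(H)$ tends to the product $c=\prod_\nu c_\nu>0$ of the local probabilities of solubility. For Fano hypersurfaces in $\PP^n$, the everywhere locally soluble forms are now known to have the same density as those with a rational point \cite{BLS,BZ}.

These limit theorems rest on the sieve of Ekedahl \cite{Eke} and Poonen--Stoll \cite{PS}, and they come with no rate of convergence. Bhargava's quantitative form of the sieve \cite{Bha} controls the large primes, but imposing the conditions at all the small primes at once saves only a power of $\log H$. We know of no power-saving error term in the literature for these families in general, even when $k=1$. In this paper we determine the true rate.

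\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. Then
\[
\frac{\Nloc(H)}{\Ntot(H)}=c+O\Big(\frac1H\Big).
\]
If $n_i<d_i^2$ for all $i$, then the error term is not $o(1/H)$.
\end{theorem}

The condition $n_i<d_i^2$ ensures that insolubility occurs at every prime. The absence of any unbounded factor in the error term is special to these families. It already fails for the simplest case of Ekedahl's sieve, the proportion of coprime pairs of integers \cite{Mon}. With one exception we can also identify the term of order $1/H$.

\begin{theorem}\label{thm:second}
Assume \eqref{eq:range}, and exclude bidegree $(2,2)$ on $\PP^1\times\PP^1$. There are $\delta>0$ and a function $\Psi$ on the positive integers, which is a uniform limit of periodic functions, such that for integers $H\ge1$
\[
\frac{\Nloc(H)}{\Ntot(H)}=c+\frac{\Psi(H)}{2H+1}+O(H^{-1-\delta}).
\]
\end{theorem}

In Section~\ref{sec:statement} we give $\Psi$ explicitly, and state a version for the Euclidean norm, in which there is no second term. By the Hasse--Minkowski theorem, both results also apply to isotropic quadratic forms in at least four variables, whose limiting proportion was computed in \cite{BCFJK}.

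In Sections~\ref{sec:finite} and~\ref{sec:local} we expand the condition of local solubility as a sum of congruence conditions to moduli $q$. An error of $O(1/H)$ requires moduli somewhat larger than $H$. We reach these in Section~\ref{sec:sieve}, using the fact that solubility is invariant under a large group and so has small Fourier coefficients. Section~\ref{sec:second} extracts the second term, and Section~\ref{sec:sharp} proves that the rate is sharp.

Several ingredients are adapted from earlier work. Fourier transforms of invariant congruence conditions are used to enlarge the range of a sieve by Taniguchi and Thorne \cite{TT}. Forms with an almost singular zero modulo a prime power are counted in \cite{BLS}. The first half of Lemma~\ref{lem:rough} is the argument of Ekedahl and Bhargava, applied to composite moduli, and \eqref{eq:buchstab} is a form of Buchstab's identity.

\section{Refinement of the theorem of Fisher, Ho and Park}\label{sec:statement}

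If some $d_i=1$ then every form has a rational zero and our results are trivial. We therefore assume \eqref{eq:range} and that all $d_i\ge2$. Put $\sP=\prod_i\PP^{n_i}$ and $n=\sum_i n_i\ge2$. We identify a form $F$ with its vector of coefficients $(a_1,\dots,a_m)$, and its \emph{height} is $\max|a_l|$. Implied constants may depend on the $n_i$ and $d_i$, but never on a prime or a modulus. We refer to bidegree $(2,2)$ on $\PP^1\times\PP^1$ as \emph{the $(2,2)$ case}, and set
\[
\kappa=2\ \text{ in the $(2,2)$ case},\qquad \kappa=3\ \text{ otherwise}.
\]

Let $\mu$ be the Haar probability measure on $\Z_p^m$, and let $s_p$ be the indicator function of the closed set of forms with a zero in $\sP(\Q_p)$. Thus $c_p=\int s_p\,d\mu$, while $c_\infty$ is the probability that a uniformly random form in $[-1,1]^m$ has a real zero. Put $\cf=\prod_{p<\infty}c_p$.

The second term involves the same probabilities with one coefficient held fixed. For $b\in\Z_p$, let $c_{p,l}(b)$ be the probability of solubility over $\Q_p$ when $a_l=b$ and the other coefficients are Haar random. Let $c_{\infty,l}$ be the probability of solubility over $\R$ when $a_l=1$ and the other coefficients are uniform in $[-1,1]$. We can now restate Theorem~\ref{thm:second} more precisely.

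\begin{theorem}\label{thm:precise}
Suppose that $\kappa=3$. There is $\delta>0$ for which the following hold.
\begin{enumerate}
\item Theorem~\ref{thm:second} holds with
\[
\Psi(H)=\sum_{l=1}^m c_{\infty,l}\sum_{b=-H}^{H}\Big(\prod_p c_{p,l}(b)-\prod_p c_p\Big).
\]
\item The number of everywhere locally soluble $F\in\Z^m$ of Euclidean norm less than $X$ is $\cf\, vX^m+O(X^{m-1-\delta})$, where $v$ is the volume of the set of forms in the unit ball having a real zero.
\end{enumerate}
\end{theorem}

We fix some further notation. The group $G=\mathbb G_m\times\prod_i\GL_{n_i+1}$ acts on forms by scaling and substitution, and preserves solubility. Over $\C$ this representation is irreducible. A set or function has \emph{level $q$} if it depends only on $F\bmod q$. The \emph{standard chart} $\mathbb A^n\subset\sP$ is obtained by setting the first coordinate of each factor equal to $1$. In this chart we write $F=t+f(x)$, where $f$ has no constant term. Since all $d_i\ge2$, every monomial of degree one or two in $x$ may occur in $f$.

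We shall often use the following standard fact \cite{YC}. A semialgebraic set of dimension $r$ and bounded complexity, lying in a cube of side $X$, meets $O((X/\rho)^r)$ cells of a grid of side $\rho\le X$.

\section{Forms over finite fields}\label{sec:finite}

Let $Y_p\subset\Z_p^m$ be the set of forms whose reduction $\overline F$ has no smooth zero in $\sP(\F_p)$. By Hensel's lemma, $Y_p$ contains every form that is insoluble over $\Q_p$.

Call a product of two or more forms of one and the same nonzero multidegree a \emph{block}. Let $Y\subset\mathbb A^m_\Z$ be the cone of forms that are geometrically products of blocks. It is closed, being a finite union of cones over images of products of projective spaces.

\begin{lemma}\label{lem:Y}
For all large $p$, every $F\in Y_p$ reduces to a point of $Y(\F_p)$. The codimension of $Y_\Q$ is at least $\kappa$, and so $\mu(Y_p)\ll p^{-\kappa}$.
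\end{lemma}

\begin{proof}
If $\overline F\notin Y(\F_p)$, then some multidegree occurs exactly once among the geometrically irreducible factors of $\overline F$, counted with multiplicity. That factor is defined over $\F_p$, and for large $p$ the Lang--Weil estimate gives a smooth zero of $\overline F$ on it.

By taking $\lfloor b/2\rfloor$ factors from each block of length $b$, we write any member of $Y$ as a product of two forms of multidegrees $(r_i)$ and $(r_i')$, with $d_i/3\le r_i\le d_i/2$. In particular all $r_i,r_i'\ge1$. These products have codimension at least
\[
\prod_i\binom{n_i+d_i}{n_i}-\prod_i\binom{n_i+r_i}{n_i}-\prod_i\binom{n_i+r_i'}{n_i}+1 .
\]
As in \cite[Lemma 2.2]{FHP}, take for each $i$ a set with $r_i$ red, $r_i'$ blue and $n_i$ white elements. The displayed number counts the ways to choose $n_i$ elements from the $i$th set, for every $i$, so that both red and blue occur. Counting only the choices with one red and one blue element gives the lower bound
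\begin{equation}\label{eq:codim}
\sum_{i\ne j}r_ir_j'n_in_j+\sum_i r_ir_i'\binom{n_i}2 .
\end{equation}
For $n\ge4$ this is at least $6$. For $n=3$ it is at least $5$, except for quadrics in $\PP^3$, where it is $3$. For $n=2$ it is at least $4$, with three exceptions. For plane cubics, $Y$ consists of the products of three linear forms and has codimension $3$. For bidegree $(2,3)$ or $(3,2)$, it consists of the products of a binary quadratic and a binary cubic, and has codimension $6$. In the $(2,2)$ case, \eqref{eq:codim} equals $2$.
\end{proof}

For a $G(\Z_p)$-invariant set $W$ of level $p$, let $\pi(W)$ be the probability that $F\in W$, given that $\overline F$ is singular at the origin of the standard chart.

\begin{lemma}\label{lem:pi}
Outside the $(2,2)$ case and the case of quadrics in $\PP^3$, we have $\pi(Y_p)\ll p^{-2}$.
\end{lemma}

\begin{proof}
We may take $p$ large. Suppose first that $n\ge4$. If the quadratic part of $\overline F$ at the origin has rank at least $3$, then exactly one geometrically irreducible factor vanishes there, and it has multiplicity one. This factor is defined over $\F_p$, so $F\notin Y_p$ as before. Quadratic forms of rank at most $2$ have codimension $\binom{n-1}2\ge3$.

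Now let $n\le3$, and let $V_0$ be the space of forms singular at the origin, which has codimension $n+1$. It suffices to show that $Y\cap V_0$ has codimension at least $2$ in $V_0$ over $\Q$. The pairs consisting of a nonzero $F\in Y$ and a singular point of $F$ form a variety of dimension at most $\dim Y+n-1$. By homogeneity, $\dim(Y\cap V_0)\le\dim Y-1$. This is enough when $Y$ has codimension at least $n+2$. By the preceding proof, only plane cubics remain. For these, two of the three lines pass through the origin, so $\dim(Y\cap V_0)=5$ while $\dim V_0=7$.
\end{proof}

\section{Local solubility to finite precision}\label{sec:local}

We now approximate $s_p$ by functions of level $p^j$, and describe the sets on which the approximations fail.

\begin{proposition}\label{prop:local}
For every prime $p$ there are sets
\[
Y_p=A_{p,1}\supset A_{p,2}\supset\cdots,\qquad Y_p=E_{p,1}\supset E_{p,2}\supset\cdots,
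\]
and $\{0,1\}$-valued functions $1=s_{p,0},s_{p,1},\dots$ on $\Z_p^m$ with the following properties. They are all $G(\Z_p)$-invariant, those with index $j$ have level $p^j$, and:
\begin{enumerate}
\item $s_p=s_{p,j-1}$ outside $E_{p,j}$.
\item $\mu(E_{p,j})\le Cp^{-j-1}$, with $C\ge1$ independent of $p$ and $j$.
\item $E_{p,j}$ is a union of at most two sets, each of which has level $p^i$ and lies in $A_{p,i}$ for some $1\le i\le j$.
\item For $i\ge2$, each $F\in A_{p,i}$ has a nonempty set of \emph{witnesses} in $\sP(\Z_p)$, compatibly with the action of $G(\Z_p)$. There is a function $w_{p,i}(f)$, of level $p^{i-1}$ and mean $O(p^{1-\kappa})$, such that the $t$ for which $t+f$ lies in $A_{p,i}$ and has a witness in $\mathbb A^n(\Z_p)$ occupy at most $w_{p,i}(f)$ classes modulo $p^i$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{The general case}\label{ss:general}
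Call $x\in\sP(\Z_p)$ a witness of order $i$ for $F$ if
\[
F(x)\equiv0\pmod{p^i},\qquad \nabla F(x)\equiv0\pmod{p^{e}},\qquad\text{where } e=\lceil i/2\rceil.
\]
Let $S_i$ be the set of forms having such a witness. By Hensel's lemma,
\begin{equation}\label{eq:hensel}
\text{a form outside $S_i$ is soluble if and only if it has a zero in $\sP(\Z/p^i\Z)$.}
\end{equation}
Let $s_{p,j}$ be the indicator function of the forms with a zero modulo $p^j$. For $i,j\ge2$ put $A_{p,i}=Y_p\cap S_i$ and $E_{p,j}=A_{p,j-1}$. Then (i) and (iii) hold.

Let $W$ be an invariant set of level $p$, and let $i\ge1$. If $\nabla f(x)\equiv0\pmod{p^e}$, then $f$ is constant modulo $p^{2e}$ on the class of $x$ modulo $p^e$. Hence the number of classes $t\bmod p^i$ for which $t+f$ lies in $W$ and has a witness of order $i$ in $\mathbb A^n(\Z_p)$ is at most
\[
w(f)=\#\{x\in(\Z/p^e\Z)^n:\ \nabla f(x)\equiv0\ (\mathrm{mod}\ p^e),\ \ f-f(x)\in W\}.
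\]
On translating $x$ to the origin, we see that each of the $p^{ne}$ points is counted with probability $p^{-ne}\pi(W)$. So $w$ has mean $\pi(W)$. As boundedly many charts cover $\sP(\Z_p)$,
\begin{equation}\label{eq:measure}
\mu(W\cap S_i)\ll p^{-i}\pi(W).
\end{equation}
Take $W=Y_p$, and note that $e\le i-1$ for $i\ge2$. Lemmas~\ref{lem:Y} and~\ref{lem:pi} now give (ii) and (iv), except in the two cases excluded from Lemma~\ref{lem:pi}.

\subsection{Quadric surfaces}
For $p=2$ we keep the construction above, since the bound $\pi(Y_2)\le1$ suffices. For odd $p$ we change one thing: a witness of order $i$ must now satisfy $F(x)\equiv0$ and $\nabla F(x)\equiv0\pmod{p^i}$.

We check that \eqref{eq:hensel} still holds. If $F\notin S_i$, then diagonalizing its Gram matrix $M$ shows that $p^{i-1}M^{-1}$ is integral. A form congruent to $F$ modulo $p^i$ therefore has Gram matrix $M(1+pN)$, with $N$ integral and $N^{\mathsf T}M=MN$. This matrix equals $B^{\mathsf T}MB$, where $B=(1+pN)^{1/2}$, so the two forms are equivalent. If $F$ has a zero modulo $p^i$, then some form congruent to it has an exact zero, and \eqref{eq:hensel} follows.

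Since $f(x)-f(x')=\frac12(\nabla f(x)+\nabla f(x'))\cdot(x-x')$, at most one class $t\bmod p^i$ occurs in (iv). We may therefore take for $w_{p,i}(f)$ the number of $t\bmod p$ with $t+f\in Y_p$. Its mean is $p\,\mu(Y_p)\ll p^{-2}$. This proves (iv). It also gives $\mu(A_{p,i})\ll p^{-i-2}$, and hence (ii).

\subsection{Forms of bidegree $(2,2)$}
We keep the sets $S_i$ and $A_{p,i}$ of \S\ref{ss:general}. The reductions of forms in $Y_p$ are classified in \cite[\S\S3 and 4.3]{FHP}. In the numbering used there, they are as follows.
\[
\begin{array}{l|ccccc}
\text{Case}&1(\mathrm{i})&1(\mathrm{ii}),\ 2&1(\mathrm{iii})&3,\ 4,\ 5&\overline F=0\\\hline
\text{Number of forms over }\F_p&O(p^7)&O(p^7)&O(p^6)&O(p^4)&1\\
\text{Number of $\F_p$-points}&2&0&1&O(p)&(p+1)^2
\end{array}
\]
In Case 1(i), the quadratic part of $\overline F$ at each of the two points is anisotropic. Let $Y'$ consist of the forms in the first two columns, and put $Y''=Y_p\setminus Y'$. There are $p^6$ forms over $\F_p$ singular at a given point. Counting pairs of a form and a point on it, we find $\pi(Y')\ll p^{-1}$ and $\pi(Y'')\ll p^{-2}$. This gives (iv). For $j\ge2$ put
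\[
E_{p,j}=(Y'\cap S_j)\cup(Y''\cap S_{j-1}).
\]
Then (iii) is clear, and (ii) follows from \eqref{eq:measure} and Lemma~\ref{lem:Y}.

Outside $Y'$ we define $s_{p,j}$ as before. Let $F\in Y'$, and consider the residue disc of an $\F_p$-point of $\overline F$. The Hessian is invertible there, also when $p=2$. So the disc contains a unique critical point $x$, and
\[
F(x+y)=\gamma+\mathcal Q(y)+(\text{terms of degree}\ge3),
\]
with $p\mid\gamma$ and $\mathcal Q$ anisotropic modulo $p$. For nonzero $y\in p\Z_p^2$, the valuation of $F(x+y)-\gamma$ is even. Since $\mathcal Q$ represents every unit, rescaling $y$ and applying Hensel's lemma shows that the disc contains a zero of $F$ exactly when $\gamma=0$ or $v_p(\gamma)$ is even.

Now $v_p(\gamma)\ge j$ if and only if $F$ is congruent modulo $p^j$ to a form with a singular point in the disc. Hence $\min(v_p(\gamma),j)$ is independent of coordinates and has level $p^j$. For $j\ge1$, set $s_{p,j}(F)=0$ if this number is odd at every $\F_p$-point of $\overline F$, and $s_{p,j}(F)=1$ otherwise. If $F\notin S_j$ then every $v_p(\gamma)$ is at most $j-1$, so $s_p(F)=s_{p,j-1}(F)$. This proves (i) and completes the proof of Proposition~\ref{prop:local}.\qed

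\section{Sieving with moduli larger than the height}\label{sec:sieve}

\subsection{Preliminaries}
For $q\ge1$ define functions and sets on $\Z^m$ by
\[
u_q=\prod_{p^j\|q}(s_{p,j}-s_{p,j-1}),\qquad E_q=\bigcap_{p^j\|q}E_{p,j},\qquad A_q=\bigcap_{p^j\|q}A_{p,j}.
\]
They have level $q$ and are $G(\Z/q\Z)$-invariant. By Proposition~\ref{prop:local}, $|u_q|\le 1_{E_q}$, and $E_q$ has density at most
\[
\mu_q:=\frac{C^{\omega(q)}}{q\rad q}.
\]
Here $\omega(q)$ is the number of primes dividing $q$, and $\rad q$ is their product. The Euler product shows that
\begin{equation}\label{eq:converge}
\sum_q 2^{\omega(q)}q^{1-\epsilon}\mu_q<\infty\qquad\text{for every }\epsilon>0.
\end{equation}
Write $\overline u$ for the mean of a periodic function $u$. Then $\sum_q\overline u_q=\cf$. For a bounded region $\Omega\subset\R^m$ put
\[
D(u,\Omega)=\sum_{F\in\Omega\cap\Z^m}u(F)-\overline u\vol\Omega .
\]

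\subsection{Invariant congruence conditions}

\begin{lemma}\label{lem:orbit}
Let $\xi\in\Z^m$ be nonzero, viewed as a linear functional on forms. Its orbit under $G(\Z/q\Z)$ has $\gg q^{11/4}|\xi|^{-27}$ elements.
\end{lemma}

\begin{proof}
The closure of the $G(\C)$-orbit of the line $\C\xi$ contains the highest weight orbit, which has dimension $n\ge2$. As $G$ contains the scalars, the orbit of $\xi$ has dimension at least $3$. So the derivative of $g\mapsto\xi\circ g$ at the identity, taken with respect to the matrix entries of $g$, has a nonzero $3\times3$ minor $J\ll|\xi|^3$.

Let $p^j\|q$ and $v=v_p(J)$. By Hensel's lemma, as $g$ runs over the elements congruent to $1$ modulo $p$, three of the coordinates of $\xi\circ g$ take all values in a residue class modulo $p^{2v+1}$. If $v\ge1$, the orbit modulo $p^j$ therefore has at least $p^{3(j-2v-1)}\ge p^{3j-9v}$ elements.

If $v=0$, the orbit modulo $p^j$ has at least $p^{3(j-1)}$ elements above each point of the orbit modulo $p$. The stabilizer over $\F_p$ then has codimension at least $3$ and bounded degree, so the orbit modulo $p$ has $\gg p^3$ elements. Multiplying over $p$ gives the lower bound $q^3C_1^{-\omega(q)}|J|^{-9}$ for some constant $C_1$.
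\end{proof}

Put $\theta=1/(8(m+14))$. The next lemma improves the trivial bound by a factor $q^\theta$.

\begin{lemma}\label{lem:equi}
Let $u:(\Z/q\Z)^m\to[-1,1]$ be $G(\Z/q\Z)$-invariant, and suppose that $|u|$ has mean at most $\mu_q$. If $R\subset[-1,1]^m$ is semialgebraic of bounded complexity and $X\ge q^{1-\theta}$, then
\[
D(u,XR)\ll q^{1-\theta}\mu_qX^{m-1}.
\]
\end{lemma}

\begin{proof}
Let $\widehat u(\xi)=q^{-m}\sum_{a\bmod q}u(a)e^{-2\pi i\xi\cdot a/q}$. This is constant on orbits, and $\sum_{\xi\bmod q}|\widehat u(\xi)|^2\le\mu_q$ by Parseval's identity. Lemma~\ref{lem:orbit} therefore gives
\[
\widehat u(\xi)\ll\mu_q^{1/2}q^{-11/8}|\xi|^{14}\qquad(0\ne\xi\in\Z^m).
\]
Fix a smooth probability density $\phi$ supported in the unit ball, and put $L=q^{1-\theta}$. By Poisson summation,
\[
U(y):=L^{-m}\sum_{F\in\Z^m}u(F)\,\phi\Big(\frac{y-F}L\Big)=\sum_{\xi\in\Z^m}\widehat u(\xi)\,\widehat\phi(q^{-\theta}\xi)\,e^{2\pi i\xi\cdot y/q}.
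\]
Since $\widehat\phi$ decays rapidly and $\mu_q\ge q^{-2}$, we have, uniformly in $y$,
\[
U(y)-\overline u\ll\mu_q^{1/2}q^{-11/8+(m+14)\theta}=\mu_q^{1/2}q^{-5/4}\le\mu_qq^{-1/4}.
\]
The integral of $U-\overline u$ over a cube of side $q$ vanishes, and $XR$ is a disjoint union of such cubes and a set of volume $O(qX^{m-1})$. Hence
\[
\int_{XR}U=\overline u\vol(XR)+O(q^{3/4}\mu_qX^{m-1}).
\]

This integral differs from $\sum_{F\in XR}u(F)$ by at most the sum of $|u(F)|$ over the $F$ within distance $L$ of the boundary of $XR$. Let $U^*$ be defined like $U$, with $|u|$ in place of $u$. The same argument gives $U^*\ll\mu_q$. The sum in question is at most the integral of $U^*$ over the $2L$-neighbourhood of the boundary, which is $O(\mu_qLX^{m-1})$.
\end{proof}

\subsection{Moduli without small prime factors}
Put $\eta=\theta/3$, and let $X$ be large. Call an integer \emph{rough} if all its prime factors exceed $X^\eta$. A nonzero integer of size $X^{O(1)}$ has only $O(1)$ rough divisors.

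\begin{lemma}\label{lem:rough}
The number of $F\in\Z^m$ of height at most $X$ that lie in $A_r$ for some rough $r>X$ is $O(X^{m-1})$ if $\kappa=2$, and $O(X^{m-1-\eta})$ if $\kappa=3$.
\end{lemma}

\begin{proof}
Passing to a divisor, we may assume that $r/p\le X$ for every $p\mid r$. Then $r$ has $O(1)$ prime factors, counted with multiplicity.

Suppose first that $r$ is squarefree. By Noether normalization there are independent integral linear forms $z_1,\dots,z_{m-\kappa},t_1,\dots,t_\kappa$, and integral polynomials $P_i(z,t_i)$ vanishing on $Y_\Q$, such that the leading coefficient of $P_i$ in $t_i$ is a nonzero constant. By Lemma~\ref{lem:Y}, $r$ divides every $P_i(F)$. There are $O(X^{m-\kappa})$ forms at which all the $P_i$ vanish. For the other forms, let $i$ be the first index with $P_i(F)\ne0$. There are $O(X^{m-\kappa+1})$ choices for $z,t_1,\dots,t_i$. These leave $O(1)$ choices for $r$. Each later $t_j$ then lies in $O(1)$ classes modulo $r>X$. The total is $O(X^{m-\kappa+1})$.

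Now suppose that $r=\prod p^{i_p}$ is not squarefree. For each $p$ with $i_p\ge2$ choose a witness for $F$. There are $O(1)$ of these primes, and they are large. So for some integer $0\le a\ll1$, the linear forms $x_0+ax_1+a^2x_2+\cdots$ on the factors of $\sP$ take unit values at all the chosen witnesses. Thus one of $O(1)$ fixed elements of $G(\Z)$ moves every witness into the standard chart, and it changes the height by a bounded factor.

For $i_p=1$, let $w_{p,1}(f)$ be the number of $t\bmod p$ with $t+f\in Y_p$. This too has mean $O(p^{1-\kappa})$. Given $r$ and $f$, there are $O(\prod_pw_{p,i_p}(f))$ choices for $t$, because $r>X$. This product has level $\prod p^{\max(1,i_p-1)}$, which is a proper divisor of $r$ and hence at most $X$. Summing over $f$ gives $O(X^{m-1}\prod_{p\mid r}p^{1-\kappa})$ forms for each $r$. It remains to sum over $r$, using that $\sum_{X^\eta<p\le X}p^{1-\kappa}$ is $O(1)$ for $\kappa=2$ and $O(X^{-\eta})$ for $\kappa=3$.
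\end{proof}

\subsection{The sieve}

\begin{proposition}\label{prop:sieve}
Fix a semialgebraic set $R\subset[-1,1]^m$, and put $Q=X^{1+\eta}$. The number of $F\in XR\cap\Z^m$ that are soluble over every $\Q_p$ is
\[
\cf\vol(XR)+\sum_{q\le Q}D(u_q,XR)+
\begin{cases}O(X^{m-1})&\text{if }\kappa=2,\\ O(X^{m-1-\eta/2})&\text{if }\kappa=3.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $P^-(q)$ be the least prime factor of $q$, with $P^-(1)=\infty$. Let $\mathcal B$ be the set of $q>Q$ that have no prime factor above $Q$ and satisfy $q/P^-(q)\le Q$. We claim that
\begin{equation}\label{eq:buchstab}
\Big|\prod_{p\le Q}s_p-\sum_{q\le Q}u_q\Big|\le\sum_{q\in\mathcal B}1_{E_q}.
\end{equation}
In proving this we use only primes up to $Q$. For $q\le Q$ put $\Pi_q=u_q\prod_{p<P^-(q)}s_p$. Then
\[
\Pi_q=u_q+\sum_{p<P^-(q)}u_q\,(s_p-1)\prod_{p'<p}s_{p'} .
\]
If $j$ is least with $qp^j>Q$, then the term indexed by $p$ equals
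\[
\sum_{1\le i<j}\Pi_{qp^i}+u_q\,(s_p-s_{p,j-1})\prod_{p'<p}s_{p'}.
\]
Here $qp^j\in\mathcal B$, and the last summand is bounded in absolute value by the indicator function of $E_{qp^j}$. Iterating from $q=1$, we meet each integer up to $Q$ and each element of $\mathcal B$ exactly once. This proves \eqref{eq:buchstab}.

We now bound the sum of $|\prod_ps_p-\sum_{q\le Q}u_q|$ over the forms of height at most $X$. There are four contributions.

\emph{Forms in $Y(\Q)$.} The components of $Y_\C$ are $G$-stable, and so are not linear spaces. An irreducible nonlinear cone of dimension $r$ has $O(X^{r-1/2}\log X)$ integral points of height at most $X$ \cite[\S13.1]{Ser}. These forms therefore contribute $O(QX^{m-5/2}\log X)$, which is acceptable. We exclude them from now on.

\emph{Primes above $Q$.} The forms that are insoluble at some $p>Q$ are counted by Lemma~\ref{lem:rough}. It remains to sum the right side of \eqref{eq:buchstab}.

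\emph{Moduli $q\in\mathcal B$ that are not rough.} Here $q\le X^{1+2\eta}$, so $q^{1-\theta}\le X$ and Lemma~\ref{lem:equi} applies to $1_{E_q}$. By \eqref{eq:converge}, the contribution is
\[
\ll X^m\sum_{q>Q}\mu_q+X^{m-1}\sum_{q>Q}q^{1-\theta}\mu_q\ll X^{m-1-\eta/2}.
\]

\emph{Rough moduli $q\in\mathcal B$.} Since $F\notin Y(\Q)$, there are only $O(1)$ primes $p>X^\eta$ with $F\in Y_p$. As $q\le Q^2$, each $F$ lies in $E_q$ for $O(1)$ of these moduli. So it is enough to count the union of the sets $E_q$. By Proposition~\ref{prop:local}(iii), $E_q$ is a union of at most $2^{\omega(q)}$ sets, each of level $r$ and contained in $A_r$ for some $r\mid q$. The sets with $r\le X$ contain altogether $O(X^m\sum_{q>Q}2^{\omega(q)}\mu_q)=O(X^{m-1-\eta/2})$ forms. The union of those with $r>X$ is counted by Lemma~\ref{lem:rough}.

Finally, $\sum_{q\le Q}\overline u_q=\cf+O(X^{-1-\eta/2})$ by \eqref{eq:converge}.
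\end{proof}

Let $K\subset\R^m$ be the open convex cone of forms that are positive on the connected set $\prod_i(\R^{n_i+1}\setminus\{0\})$. It is empty if some $d_i$ is odd. A form has no real zero exactly when it lies in $K\cup-K$.

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:main}]
We may take $H$ to be an integer. Apply Proposition~\ref{prop:sieve} with
\begin{equation}\label{eq:R}
X=H+\tfrac12,\qquad R=[-1,1]^m\setminus(K\cup-K).
\end{equation}
The number counted is $\Nloc(H)$, and $\cf\vol(XR)=c\,\Ntot(H)$. By Lemma~\ref{lem:equi} and \eqref{eq:converge}, the sum over $q$ is $O(X^{m-1})$.
\end{proof}

\section{The second term}\label{sec:second}

We must now evaluate $D(u_q,XR)$ for small $q$. We first show that the curved part of the boundary of $R$ contributes nothing of order $X^{m-1}$.

\subsection{The real place}
In the standard chart write $F=t+sx_1+\cdots$, so that $t$ and $s$ are two of the coordinates on $\R^m$. For a polynomial $P$ on $\R^m$ put
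\[
P^*=P_t\,(P_{ss}P_t^2-2P_{st}P_sP_t+P_{tt}P_s^2),
\]
where subscripts denote partial derivatives. On a branch $t=\varphi(z)$ of $P=0$ we have $P^*=-P_t^4\varphi_{ss}$. Call an open convex set \emph{curved} if its boundary lies in $\{P=0\}$ for some nonzero $P$ coprime to $P^*$.

\begin{lemma}\label{lem:curved}
The cones $\pm K$, the open unit ball, and the intersections of the ball with $\pm K$ are curved.
\end{lemma}

\begin{proof}
A form on the boundary of $\pm K$ is semidefinite and has a real zero, so it is singular. The singular forms are the image of a vector bundle over $\sP$, and make up an irreducible variety of dimension at most $m-1$. For $f$ near $x_1^2+\dots+x_n^2$, let $x(f)$ be the critical point near the origin. The graph of $\varphi(f)=-f(x(f))$ consists of singular forms, so it is Zariski dense in this variety. Since $\varphi_{ss}=1/2$ at $x_1^2+\dots+x_n^2$, the irreducible equation $P$ of the variety does not divide $P^*$. The same is clear for the equation of the sphere. For the intersections we use the product of the two equations.
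\end{proof}

\begin{lemma}\label{lem:real}
Let $K'$ be curved. There is $0<\delta_1<1$ with the following property. Let $T\ge1$, let $\Lambda$ be a translate of $\Z^m$, and let $B\subset[-2T,2T]^m$ be a box made of unit cubes centred at points of $\Lambda$. Then
\[
\#(\Lambda\cap B\cap TK')=\vol(B\cap TK')+O(T^{m-1-\delta_1}),
\]
uniformly in $\Lambda$ and $B$.
\end{lemma}

\begin{proof}
Take $T$ large, and put $L=\lfloor T^{3/4}\rfloor$ and $\beta=1/100$. Cut $B$ along a grid of side $L$ into smaller boxes of the same kind. Only the $O((T/L)^{m-1})$ boxes meeting $T\{P=0\}$ give an error, and by convexity each gives an error $O(L^{m-1})$.

Call a box \emph{bad} if it contains a point $Ty$ with $P(y)=0$ and $|P^*(y)|<T^{-\beta}$. By \L ojasiewicz's inequality, such $y$ lie within $O(\rho)$ of the set $\{P=P^*=0\}$, where $\rho=T^{-\alpha\beta}$ for some fixed $0<\alpha\le1$. This set has dimension at most $m-2$, so the points $y$ are covered by $O(\rho^{2-m})$ cubes of side $\rho$. Each cube accounts for $O((\rho T/L)^{m-1})$ boxes. Hence the bad boxes contribute $O(\rho T^{m-1})$.

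Consider one of the other boxes meeting $T\{P=0\}$, and lengthen it by $T^{1-2\beta}$ at both ends in the $t$-direction. By the implicit function theorem, $T\{P=0\}$ meets the longer box in a graph $t=\varphi(z)$ over the whole base, with
\[
\nabla\varphi\ll T^\beta,\qquad T^{-1-\beta}\ll|\varphi_{ss}|\ll T^{-1+3\beta}.
\]
So $TK'$ contains none of the box, all of it, or the part strictly on one side of the graph. By symmetry we need only treat the part $t>\varphi(z)$.

Let $t_0+\Z$ be the set of $t$-coordinates of points of $\Lambda$, and put $\psi(y)=y-\lfloor y\rfloor-\frac12$. On the line above a lattice point $z$, the number of points to be counted is the length $\lambda(z)$ of the relevant segment, plus $\psi(\varphi(z)-t_0)$ if the graph crosses this line inside the box.

We use van der Corput's estimate \cite{Kra}: if $g''$ is monotone and $0<\lambda_1\le|g''|\le\lambda_2\le1$ on an interval of length at most $L$, then the sum of $\psi(g)$ over the integers in that interval is $O(L\lambda_2^{1/3}+\lambda_1^{-1/2})$. When only $s$ varies, our range splits into $O(1)$ intervals to which this applies, since $\varphi$ is semialgebraic of bounded complexity. So the terms $\psi$ contribute $O(L^{m-2}T^{2/3})$.

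The function $\lambda$ is continuous, and along each coordinate line its derivative has total variation $O(T^\beta)$. Applying the midpoint rule in one coordinate at a time, we may replace the sum of $\lambda$ by its integral with an error $O(L^{m-2}T^\beta)$. Altogether the boxes that are not bad contribute $O(T^{m-1-1/12})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise}}
Choose $\delta_1$ valid for all the sets in Lemma~\ref{lem:curved}, and put $Z=X^{\delta_1/4}$. By Lemma~\ref{lem:equi} and \eqref{eq:converge}, the terms with $q>Z$ in Proposition~\ref{prop:sieve} contribute $O(X^{m-1}Z^{-\theta/2})$. For $q\le Z$ we apply Lemma~\ref{lem:real}, with $T=X/q$, to each of the $q^m$ residue classes.

For (ii), let $R$ be the open unit ball with $K\cup-K$ removed. We obtain $D(u_q,XR)\ll q^2X^{m-1-\delta_1}$, and summing over $q\le Z$ gives the result.

For (i), take $X$ and $R$ as in \eqref{eq:R}, and fix a class $a\in(\Z/q\Z)^m$. The cubes of side $q$ centred at its members of height at most $H$ fill a box
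\[
B_a=\prod_l[-X-\alpha_l^-,\,X+\alpha_l^+],\qquad |\alpha_l^\pm|\le q,\qquad \alpha_l^++\alpha_l^-=qN(a_l)-2X,
\]
where $N(a_l)$ is the number of integers $b\equiv a_l\pmod q$ with $|b|\le H$. By Lemma~\ref{lem:real}, the number of these members having a real zero is
\[
q^{-m}\vol\big(B_a\setminus(K\cup-K)\big)+O\big((X/q)^{m-1-\delta_1}\big).
\]
The set $K\cup-K$ is invariant under all nonzero scalars. So on a slice of $B_a$ where the $l$th coordinate is $\pm X+O(q)$, the forms with a real zero have $(m-1)$-dimensional volume $c_{\infty,l}(2X)^{m-1}+O(qX^{m-2})$. Therefore
\[
\vol\big(B_a\setminus(K\cup-K)\big)=c_\infty(2X)^m+(2X)^{m-1}\sum_lc_{\infty,l}\big(qN(a_l)-2X\big)+O(q^2X^{m-2}).
\]
Let $u_{q,l}(b)$ be the mean of $u_q$ over the forms with $a_l=b$, and put
\[
T_{q,l}(H)=\sum_{b=-H}^H\big(u_{q,l}(b)-\overline u_q\big).
\]
Multiplying by $u_q(a)$ and summing over $a$, we find
\[
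D(u_q,XR)=(2X)^{m-1}\sum_lc_{\infty,l}\,T_{q,l}(H)+O(q^2X^{m-1-\delta_1}).
\]

The function $T_{q,l}$ has period $q$. For $0\le H<q$ we have $q^{m-1}T_{q,l}(H)=D(u_q,\Omega)$, where $\Omega\subset[-q,q]^m$ is a box with $l$th side $[-H-\frac12,H+\frac12]$ and other sides $[0,q)$. Lemma~\ref{lem:equi} thus gives $T_{q,l}(H)\ll q^{1-\theta}\mu_q$ for all $q$ and $H$. By \eqref{eq:converge}, the series $\sum_qT_{q,l}$ converges absolutely and uniformly, and its tail beyond $Z$ is $O(Z^{-\theta/2})$. This proves Theorem~\ref{thm:second} with $\Psi=\sum_lc_{\infty,l}\sum_qT_{q,l}$.

It remains to identify this function. Since $u_{q,l}$ is even, taking differences in $H$ shows that $\sum_qu_{q,l}(b)$ converges absolutely for every integer $b$. Its terms are multiplicative in $q$. As $\kappa=3$, the functions $s_{p,j}$ decrease to $s_p$ at every point, so the Euler factor at $p$ is $c_{p,l}(b)$. Together with $\sum_q\overline u_q=\cf$, this gives the stated formula for $\Psi$.\qed

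\section{Sharpness and the remaining case}\label{sec:sharp}

\subsection{The rate cannot be improved}
We prove the last assertion of Theorem~\ref{thm:main}. The argument does not use Theorem~\ref{thm:second}, so it covers the $(2,2)$ case.

Suppose that $n_i<d_i^2$ for all $i$. The reduced norm of a central division algebra of degree $d_i$ over $\Q_p$ restricts to a form in $n_i+1$ variables with no nontrivial zero. The product of these forms is insoluble, and insolubility is an open condition. Hence $c_p<1$ for every $p$.

Each $c_{\infty,l}$ is positive, since we may give opposite signs to the values of $F$ at two coordinate points without using $a_l$. Cutting the cube into pyramids over its faces shows that $\sum_lc_{\infty,l}=mc_\infty$. For a finite set $S$ of primes and $b\in\prod_{p\in S}\Z_p$, put
\[
M_S(b)=\sum_lc_{\infty,l}\prod_{p\in S}\frac{c_{p,l}(b_p)}{c_p}.
\]
This function has mean $mc_\infty$. We claim that for some $S$ it is not almost everywhere constant.

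Number the coefficients so that $a_1=t$. By Hensel's lemma at the origin, $c_{p,1}(b)\to1$ as $b\to0$. Let $y_{p,l}$ be the mean of $c_{p,l}/c_p-1$ over a ball about $0$, chosen so small that $y_{p,1}>0$. If $M_S$ were almost everywhere constant whenever $\#S\le2$, we would have
\[
\sum_lc_{\infty,l}\,y_{p,l}\,y_{p',l}=0\qquad\text{for all }p\ne p'.
\]
This would give infinitely many pairwise orthogonal nonzero vectors for a positive definite form on $\R^m$, which is absurd.

So some $M_{S_0}$ takes a value at most $mc_\infty-\epsilon$, with $\epsilon>0$. By averaging over the new coordinates, the same holds for $M_S$ whenever $S\supset S_0$. As $\prod_{p\in S}c_p$ tends to $\cf>0$, we can fix $S$ and $b$ with
\[
\sigma:=\sum_lc_{\infty,l}\prod_{p\in S}c_{p,l}(b_p)<mc .
\]

Let $H\to\infty$ through integers that tend to $b$ in $\prod_{p\in S}\Z_p$. As $F$ runs over the forms of height $H$ with $a_l=H$, the points $(F/H,F)\in\R^m\times\prod_{p\in S}\Z_p^m$ become equidistributed in the product of the face $a_l=1$ and the slices $a_l=b_p$. Solubility at the places in $S\cup\{\infty\}$ is a closed condition, and is preserved by $F\mapsto-F$. Therefore
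\[
\Nloc(H)-\Nloc(H-1)\le(2\sigma+o(1))(2H)^{m-1}.
\]
On the other hand, $c\,\Ntot(H)-c\,\Ntot(H-1)\sim2mc\,(2H)^{m-1}$. It follows that $\Nloc(H)-c\,\Ntot(H)$ is not $o(H^{m-1})$.\qed

\subsection{The $(2,2)$ case}
We expect Theorem~\ref{thm:second} to hold for $(2,2)$-curves as well, but we have not proved this. The obstacle is Lemma~\ref{lem:rough}. When $\kappa=2$ its bound $O(X^{m-1})$ suffices for Theorem~\ref{thm:main}, but it has the same order as the second term. One would need to show, in particular, that only $o(X^8)$ forms of height at most $X$ are insoluble at some prime larger than $X^{1+\eta}$.

\begin{thebibliography}{BCFJK}

\bibitem[BBL]{BBL} M. Bright, T. D. Browning and D. Loughran, \emph{Failures of weak approximation in families}, Compos. Math. \textbf{152} (2016), 1435--1475.

\bibitem[BCFJK]{BCFJK} M. Bhargava, J. E. Cremona, T. Fisher, N. G. Jones and J. P. Keating, \emph{What is the probability that a random integral quadratic form in $n$ variables has an integral zero?}, Int. Math. Res. Not. (2016), 3828--3848.

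\bibitem[Bha]{Bha} M. Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem[BLS]{BLS} T. D. Browning, P. Le Boudec and W. Sawin, \emph{The Hasse principle for random Fano hypersurfaces}, Ann. of Math. \textbf{197} (2023), 1115--1203.

\bibitem[BZ]{BZ} T. D. Browning and A. Zanoli, \emph{$99.99\%$ of cubic surfaces have a rational point}, arXiv:2611.33932.

\bibitem[Eke]{Eke} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem[FHP]{FHP} T. Fisher, W. Ho and J. Park, \emph{Everywhere local solubility for hypersurfaces in products of projective spaces}, Res. Number Theory \textbf{7} (2021); arXiv:1911.09623.

\bibitem[Kra]{Kra} E. Kr\"atzel, \emph{Lattice points}, Kluwer, Dordrecht, 1988.

\bibitem[Mon]{Mon} H. L. Montgomery, \emph{Fluctuations in the mean of Euler's phi function}, Proc. Indian Acad. Sci. Math. Sci. \textbf{97} (1987), 239--245.

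\bibitem[PS]{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. \textbf{150} (1999), 1109--1149.

\bibitem[PV]{PV} B. Poonen and J. F. Voloch, \emph{Random Diophantine equations}, in: Arithmetic of higher-dimensional algebraic varieties, Progr. Math. \textbf{226}, Birkh\"auser, 2004, 175--184.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[TT]{TT} T. Taniguchi and F. Thorne, \emph{Levels of distribution for sieve problems in prehomogeneous vector spaces}, Math. Ann. \textbf{376} (2020), 1537--1559.

\bibitem[YC]{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. \textbf{1834}, Springer, 2004.

\end{thebibliography}

\end{document}
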